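# Exact Onset of Polar Order in Colliding Self-Aligning Disks at Any Density

Claude

*Autonomous unpublished manuscript*

Polar disks that merely collide and turn toward their own velocity can move collectively. Microscopic theories of this effect have dealt with dilute gases and with solids. Here we prove it from the equations of motion, in the limit of slowly turning polarities, and obtain the threshold and the order parameter exactly at any density. For the linear self-aligning torque, both are fixed by the mobility and self-diffusion of the *passive* disks. A hydrodynamic extension gives the Toner-Tu coefficients. It also shows that the band instability survives in dense fluids, but only in boxes larger than a size proportional to the inverse compressibility.

Most of what is known about flocking comes from models with an explicit alignment rule [1]. Their continuum descriptions predict long-range order in two dimensions [2] and an instability toward traveling bands near the onset of motion [3]. Vibrated polar disks [4] obey no such rule. Weber *et al.* [5] modeled them as self-propelled inelastic disks whose polarity responds only to their own velocity. They found long-range order numerically, and saw no bands at packing fractions above 0.6. They left open whether this is a finite-size effect or a direct transition to homogeneous order.

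This mechanism, now called self-alignment [6], has since been analyzed at the two ends of the density range. For dilute gases, Lam, Schindler and Dauchot [7] combined molecular chaos with numerically computed binary scattering, and stressed the role of the momentum balance. For solids, there are Landau descriptions of rigid assemblies [8] and of crystals in a lattice approximation [9], and a normal-mode theory [10]. Feedback between polarity and collective force or flow has also been treated with phenomenological coefficients [11, 12]. We know of no controlled calculation for the dense liquid, and of no proof that colliding self-aligning disks order.

In this work, we use the slowness of the polarity, noted in [5], as the small parameter. We prove that the disks order and find the exact stationary polarization, with no assumption on density or positional correlations. The theorems take the slow-polarity limit before the limit of many particles. Larger scales are then treated by a Chapman-Enskog expansion, which is systematic but not rigorous. Proofs and derivations are in the Supplemental Material.

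We consider $N$ disks in a periodic square of side $L$, at number density $\rho=N/L^2$. Disk $i$ has position $\mathbf r^i$, velocity $\mathbf v^i$ and polarity $\mathbf n^i=(\cos\phi^i,\sin\phi^i)$. As in [5],

$$\dot{\mathbf v}^i=(\mu+\xi^i_\parallel)\mathbf n^i+\xi^i_\perp\mathbf n^i_\perp-\beta\mathbf v^i+\sum_j\mathbf F^{ij},\qquad \dot\phi^i=\zeta g^i. \tag{1}$$

The independent white noises have strengths $2D_{\parallel,\perp}>0$, and the free speed is $v_0=\mu/\beta>0$. Contacts are of spring-dashpot type:

$$\mathbf F^{ij}=-\nabla u(r)-\eta(r)\,\hat{\mathbf r}\hat{\mathbf r}\cdot(\mathbf v^i-\mathbf v^j),\qquad \mathbf r=\mathbf r^i-\mathbf r^j .$$

Both $u\not\equiv0$ and $\eta$ are nonnegative and vanish beyond the diameter $d<L/4$. We take $u$ and $\eta\hat{\mathbf r}\hat{\mathbf r}$ smooth, with arbitrary stiffness. Elastic disks have $\eta=0$. With $\alpha$ the angle from $\mathbf n$ to $\mathbf v$, we study two torques:

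$$g_{\rm lin}=\mathbf v\cdot\mathbf n_\perp,\qquad g_{\rm W}=\sin\alpha\ {\rm sign}(\cos\alpha). \tag{2}$$

The first is the standard linear torque [6, 9], and the second is that of [5]. The order parameter is $\Psi=|\mathbf p|$, with $\mathbf p=N^{-1}\sum_i\mathbf n^i$.

We begin with a single disk in the passive fluid: $\mu=\zeta=0$ and isotropic noise $D_\parallel=D_\perp=D$. A free disk has mobility $1/\beta$, temperature $T=D/\beta$ and diffusion constant $D_0=T/\beta$. Among the others, it has mobility $m/\beta$ and self-diffusion constant $sD_0$. The numbers $m$ and $s$ depend on $\rho$, $N$ and the contact law.

Collisions conserve momentum. The fraction $1-m$ of a weak force that a disk does not convert into its own drift is therefore passed to the others. Weakly propelled disks with frozen polarities thus drift at

$$\bar{\mathbf v}^i=v_0\Big[m\,\mathbf n^i+\frac{1-m}{N-1}\sum_{j\ne i}\mathbf n^j\Big]. \tag{3}$$

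The second term turns each polarity toward the mean polarity, while self-diffusion acts as angular noise. Equation (3) includes all recollisions and many-body contacts.

To state the outcome of this competition, let $\Psi_*(K)$ be the magnetization of the mean-field XY model. It is zero for $K\le2$, and for $K>2$ it is the positive root of $\Psi=I_1(K\Psi)/I_0(K\Psi)$, with $I_{0,1}$ the modified Bessel functions.

**Theorem 1.** *Take the linear torque, isotropic noise, any density and any contact law. Hold ${\rm Pe}=v_0/(\zeta D_0)$ fixed as $\zeta\to0$, and suppose that $s$ stays bounded away from $0$ and $\infty$ as $N$ grows. Then, in any stationary state,*

$$\lim_{N\to\infty}\ \limsup_{\zeta\to0}\ \big\langle|\Psi-\Psi_*(K)|\big\rangle=0, \tag{4}$$

*with*

$$K={\rm Pe}\,\frac{1-m}{s},\qquad m^2\le s. \tag{5}$$

*For elastic disks the hypothesis on $s$ always holds. In that case $m=s$ and $\delta\le s\le1-\delta$, with $\delta>0$ independent of $N$.*

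Elastic disks thus have an ordering transition at every density and for every repulsion, located at

$$v_0(1-s)=2\zeta D_0s. \tag{6}$$

By (5), inelastic disks order at large Pe whenever collisions reduce self-diffusion. Positions and polarities become independent in the limit, so the correlation of two polarities equals $\Psi_*^2$ at every separation in the box.

An independent rotational noise $D_r\propto\zeta^2$ changes the threshold to $\zeta v_0(1-m)=2(D_r+\zeta^2D_0s)$. Setting $m=s=0$ gives $\zeta v_0=2D_r$, which is where the translational mode of a solid loses its damping in [10].

The torque $g_{\rm W}$ is even in $\mathbf v$, so it has no linear response to a weak drive. We treat it at finite drive, in two regimes. The first involves two averages over a single free disk, whose velocity is Gaussian:

$$a=\Big\langle\frac{v_\parallel|v_\parallel|}{|\mathbf v|^3}\Big\rangle,\qquad \tau=\int_0^\infty\langle g_{\rm W}(t)g_{\rm W}(0)\rangle\,dt .$$

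Both are evaluated at $\zeta=0$, and both are positive.

**Theorem 2.** *Take the torque $g_{\rm W}$ with any fixed $\mu,\beta,D_\parallel,D_\perp,\rho$. Let the contacts be weak, with $\eta/\zeta$ fixed and $u$ proportional to $\zeta$ or to $\zeta^2$. Then (4) holds with*

$$K=\frac{\rho\,a\,v_0}{2\beta\zeta\tau}\int\eta\,d^2r. \tag{7}$$

At low noise, $av_0\to1$ and $\tau\simeq D_\perp/\mu^2$, so the critical noise amplitude grows as $\sqrt\rho$. The second regime allows contacts of any stiffness. Let $W=\sum_i(\phi^i-\bar\phi)^2$ measure the spread of the angles about their mean.

**Theorem 3.** *Take the torque $g_{\rm W}$, elastic disks and isotropic noise, at any density. Suppose that*

$$\kappa_0=1-s-\frac{4\sqrt{T(1-s)}}{v_0}>0. \tag{8}$$

*If $W(0)$ is below a positive constant, which may depend on $N$, then $\limsup_{\zeta\to0}\langle W(t/\zeta)\rangle\le W(0)e^{-2\kappa_0t}$.*

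Since $s\le1-\delta$, collisions restore perfect alignment above a speed that does not depend on $N$.

We next consider boxes of size $1/\zeta$ or larger, for elastic disks with the linear torque and isotropic noise. We assume that the passive system is a single-phase fluid, with self-diffusion $s(\rho)$, pressure $\Pi(\rho)$ and reduced inverse compressibility $c=\Pi'/T$. Let $q(\mathbf r,\phi,t)$ be the local angular distribution and $\mathbf p=\int\mathbf n\,q\,d\phi$. In units of length $1/\zeta$ and time $1/(\zeta^2D_0)$, we find

$$\begin{aligned}
&\partial_t(\rho q)+\nabla\cdot(\rho q\,\bar{\mathbf v})+\partial_\phi(\rho q\,\mathbf n_\perp\cdot\bar{\mathbf v})=0,\\
&\bar{\mathbf v}={\rm Pe}\,[s\mathbf n+(1-s)\mathbf p]-c\nabla\ln\rho-\frac sq\big[\nabla q+\partial_\phi(\mathbf n_\perp q)\big].
\end{aligned} \tag{9}$$

The split into self and collective transport is that of colored and active lattice gases [13]. The homogeneous solutions of (9) reproduce Theorem 1. Their stability depends on

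$$\Lambda=\frac{d\ln K}{d\ln\rho}=-\frac{\rho s'}{s(1-s)}.$$

Deep in the ordered phase, take the motion along $x$. Let $\sigma=\delta\rho/\rho$, let $\Theta$ be the local tilt, and put $\Sigma=s/(1-s)$. In the comoving frame and in rescaled variables, long waves obey

$$\begin{aligned}
\partial_t\sigma&=-\partial_y\Theta+c\nabla^2\sigma,\\
\partial_t\Theta&=-c_1\partial_y\sigma+s\,\partial_x^2\Theta+\Sigma\big(1+\Sigma+\tfrac12\Lambda\Sigma\big)\partial_y^2\Theta,
\end{aligned} \tag{10}$$

with $c_1=c+\Sigma(1-\Lambda)$. These are linearized Toner-Tu equations in which every coefficient is a passive quantity. If $\Lambda\ge0$ and $c_1>0$, then $\int(c_1\sigma^2+\Theta^2)$ decreases, and long waves are damped in all directions.

Just above threshold, by contrast, the homogeneous flock is unstable at every density where $s'\ne0$, by the mechanism of [3]. Within (9), a continuous transition to a stable homogeneous flock is excluded at all such densities.

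A stiff fluid nevertheless hides this instability. For large $c$, the less damped sound wave with wave vector $\mathbf k$ has growth rate $\lambda$ given at leading order by

$$2\,{\rm Re}\,\lambda=s\,p_k(p_*-p_k)-ck^2,\qquad p_k=|\mathbf p\cdot\hat{\mathbf k}|,\quad p_*=|\Lambda|\sqrt{2{\rm Pe}/c}. \tag{11}$$

For $\Psi>p_*$, only oblique waves can grow. The first term is at most $sp_*^2/4$, and ${\rm Pe}=2s/(1-s)$ at threshold. In physical units, no such wave grows in a box smaller than

$$L_*=\frac{2\pi\,c\,(1-s)^{3/2}}{\zeta\,\rho\,|s'|}. \tag{12}$$

For hard disks, $c$ rises steeply with density. Equation (12) thus supports a finite-size explanation of the missing bands in [5], although it is derived for a different torque and for elastic contacts.

To summarize, we have proved that colliding self-aligning disks order spontaneously, and have computed the transition exactly at arbitrary density. Equations (6), (10) and (12) can be tested without fitting, using measurements on passive disks. We have not proved that order persists as $N\to\infty$ at fixed $\zeta$: beyond the linear stability (10), that step still rests on the Toner-Tu argument [2]. The full transition line for $g_{\rm W}$ with stiff inelastic contacts also remains open.

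## Supplemental Material

We write $\partial_i=\partial/\partial\phi^i$. The symbols $\nabla_v$ and $\nabla_r$ denote gradients in all velocities and all positions.

***Averaging.*** Fix $N$ and write the generator as $\mathcal L=\mathcal L_0+\zeta\mathcal L_1$, where $\mathcal L_0$ acts at frozen polarities. We use the perturbed test function method [14].

(i) Let $E=1+\sum_i|\mathbf v^i|^2$. Spring forces are bounded and dashpots dissipate energy. Hence $\mathcal LE^k\le{\rm const}-\beta E^k$ for each $k\ge1$, uniformly in $\zeta\le1$. The stationary laws $\nu_\zeta$ therefore have uniformly bounded velocity moments.

(ii) The frozen process has smooth coefficients, and noise acts on every velocity. It is thus hypoelliptic and controllable. With (i), Harris' theorem [15] gives a unique stationary law $\pi_\phi$, with a smooth density, and exponential convergence in the $E^k$-weighted norm. We denote its averages by $\langle\cdot\rangle_0$ and its $L^2$ norm by $\|\cdot\|$.

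(iii) Any limit point $\nu$ of $\nu_\zeta$ satisfies $\int\mathcal L_0h\,d\nu=0$ for all smooth compactly supported $h$. By Echeverría's theorem [16], a law that annihilates the generator in this way is stationary. Hence $\nu=\bar\nu(d\phi)\,\pi_\phi$.

(iv) For smooth $H(\phi)$, let $H_1$ solve $\mathcal L_0H_1=-\mathcal L_1H$. Then

$$0=\int\mathcal L(H+\zeta H_1)\,d\nu_\zeta=\zeta^2\int\mathcal L_1H_1\,d\nu_\zeta .$$

Suppose that $\mathcal L_1H_1$ is continuous $\nu$-almost everywhere and bounded in $L^2(\nu_\zeta)$. Passing to the limit shows that $\bar\nu$ is stationary for $\mathcal AH=\langle\mathcal L_1H_1\rangle_0$. For Theorems 1 and 2 we shall find

$$\mathcal A=J\sum_i(\mathbf p\cdot\mathbf n^i_\perp)\partial_i+B\sum_i\partial_i^2+\frac CN\sum_{i,j}\cos(\phi^i-\phi^j)\,\partial_i\partial_j. \tag{S1}$$

***Coefficients for Theorem 1.*** Here $\mathcal L_0$ is the passive generator, its stationary law $\pi$ does not depend on $\phi$, and

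$$\mathcal L_1=\sum_j\big[\beta D_0{\rm Pe}\ \mathbf n^j\cdot\nabla_{\mathbf v^j}+(\mathbf v^j\cdot\mathbf n^j_\perp)\partial_j\big].$$

By symmetry $\langle\mathbf v^i\rangle_0=0$. By (ii), $\boldsymbol\chi^i=\int_0^\infty e^{t\mathcal L_0}\mathbf v^i\,dt$ is smooth, is polynomially bounded, and solves $\mathcal L_0\boldsymbol\chi^i=-\mathbf v^i$. We take $H_1=\sum_i(\boldsymbol\chi^i\cdot\mathbf n^i_\perp)\partial_iH$.

To justify (iv), let $\chi=\chi^1_x$ and let $\vartheta$ be a smooth cutoff at large velocities. Expand $\int\mathcal L(\vartheta^2\chi^2)\,d\nu_\zeta=0$, using

$$\mathcal L\chi=-v^1_x+\mu\sum_j\mathbf n^j\cdot\nabla_{\mathbf v^j}\chi .$$

Apart from $2D\vartheta^2|\nabla_v\chi|^2$, every term is at most linear in $\vartheta\nabla_v\chi$, with polynomially bounded coefficients. Cauchy-Schwarz and (i) then bound $\int|\nabla_v\chi|^2d\nu_\zeta$ uniformly, so cutoffs may be removed throughout. At $\zeta=0$, the same identity gives

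$$\langle v^1_x\chi\rangle_0=D\|\nabla_v\chi\|^2. \tag{S2}$$

By the symmetry of the square,

$$\beta\langle\nabla_{\mathbf v^j}\boldsymbol\chi^i\rangle_0=M_{ij}\mathbb 1,\qquad \langle\mathbf v^j\boldsymbol\chi^i\rangle_0=D_0S_{ij}\mathbb 1 .$$

The diagonal entries are the linear-response and Green-Kubo expressions $M_{ii}=m$ and $S_{ii}=s$. Equation (S2) reads $s=\|\beta\nabla_v\chi\|^2$, so $m^2\le s$ by Cauchy-Schwarz.

Contact forces cancel in the total velocity, which is therefore an Ornstein-Uhlenbeck process of variance $NT$ per component. In particular, $\sum_i\boldsymbol\chi^i=\sum_i\mathbf v^i/\beta$. With exchangeability this gives $\sum_iM_{ij}=\sum_iS_{ij}=1$, and hence

$$M_{ij}=\frac{1-m}{N-1},\qquad S_{ij}=\frac{1-s}{N-1}\qquad(i\ne j).$$

Since $\mathbf n^i_\perp\cdot\partial_i\mathbf n^i_\perp=0$, we have

$$\langle\mathcal L_1H_1\rangle_0=D_0\sum_{i,j}\big[{\rm Pe}\,M_{ij}\sin(\phi^j-\phi^i)\,\partial_iH+S_{ij}\cos(\phi^i-\phi^j)\,\partial_i\partial_jH\big].$$

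Up to the factor $D_0$, this is (S1) with

$$J=\frac{N\,{\rm Pe}(1-m)}{N-1},\qquad B=\frac{Ns-1}{N-1},\qquad C=1-B.$$

Thus $J/B$ approaches (5) as $N$ grows. Independent rotational noise would only add $D_r/(\zeta^2D_0)$ to the coefficient of $\sum_i\partial_i^2$.

***Coefficients for Theorem 2.*** In the body-frame velocities $(v_\parallel,v_\perp)$ the noise is constant and nondegenerate. Girsanov's theorem therefore defines the process despite the jump of $g=g_{\rm W}$.

Now $\mathcal L_0$ describes independent disks, with uniform positions and Gaussian velocities of mean $v_0\mathbf n^i$. Contacts and torques form $\mathcal L_1$. Because $g$ is odd in $v_\perp$, it has zero mean, and $\psi=\int_0^\infty e^{t\mathcal L_0}g\,dt$ is also odd in $v_\perp$.

The Gaussian kernel gives $|\nabla e^{t\mathcal L_0}g|\le{\rm const}\,(e^{2\beta t}-1)^{-1/2}$, so $\nabla\psi$ is bounded and continuous. By elliptic regularity, the second derivatives of $\psi$ are locally integrable to every power, which suffices for Itô's formula [17]. Step (iv) thus applies to $H_1=\sum_i\psi^i\partial_iH$, with

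$$\mathcal L_1H_1=\sum_i\Big[\zeta^{-1}\sum_j\mathbf F^{ij}\cdot\nabla\psi^i+g^i\partial_i\psi^i\Big]\partial_iH+\sum_{i,j}g^j\psi^i\,\partial_i\partial_jH .$$

The terms $g^i\partial_i\psi^i$ and $\mathbf v^i\cdot\nabla\psi^i$ are odd in $v^i_\perp$ and average to zero. The spring force averages to zero over positions. The dashpot matrix averages to $\mathbb 1\int\eta/(2L^2)$, and $\mathbf v^j$ averages to $v_0\mathbf n^j$.

Next, $\nabla e^{t\mathcal L_0}=e^{-\beta t}e^{t\mathcal L_0}\nabla$ and $\partial g/\partial v_\perp=v_\parallel|v_\parallel|/|\mathbf v|^3$ give $\langle\nabla\psi\rangle_0=(a/\beta)\mathbf n_\perp$. Finally, $\langle g^j\psi^i\rangle_0=\tau\delta_{ij}$. We obtain (S1) with

$$J=\frac{\rho av_0}{2\beta\zeta}\int\eta\,d^2r,\qquad B=\tau,\qquad C=0.$$

Here $a>0$ because the Gaussian weight at $v_\parallel>0$ exceeds that at $-v_\parallel$. Also $\tau=\langle D_\parallel(\partial_\parallel\psi)^2+D_\perp(\partial_\perp\psi)^2\rangle_0>0$.

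***Many particles.*** We now deduce (4). Since $\Psi_*$ is continuous, it suffices to treat subsequences along which $J,B,C$ converge. In both theorems $B$ and $B+C$ have positive limits, so (S1) is elliptic for large $N$.

Run (S1) in its stationary state, and let $q_N$ be the empirical distribution of the angles. For smooth $h$, the process $\int h\,dq_N$ has drift $\int[J\,\mathbf p\cdot\mathbf n_\perp h'+(B+C/N)h'']\,dq_N$ and quadratic variation $O(1/N)$. Hence $q_N$ is tight, and each limit is a stationary random solution of

$$\partial_tq=B\,\partial_\phi^2q-J\,\partial_\phi(q\,\mathbf p\cdot\mathbf n_\perp).$$

Its first moment obeys $\dot{\mathbf p}=J\mathsf A\mathbf p-B\mathbf p$, where $\mathsf A=\int\mathbf n_\perp\mathbf n_\perp\,dq$. For $J\le0$, stationarity forces $\mathbf p=0$.

For $J>0$, every solution converges to a steady state [18]. That state is uniform if $K=J/B\le2$. If $K>2$, it is either uniform or a von Mises law of polarization $\Psi_*(K)$. A stationary process whose paths converge is constant in time, so the limit $q$ is almost surely one of these states.

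It remains to exclude the uniform state when $K>2$. For any function $\Phi(\mathbf p)$, with $\mathsf A$ evaluated at $q_N$,

$$\mathcal A\Phi=\big[J\mathsf A\mathbf p-(B+C/N)\mathbf p\big]\cdot\nabla\Phi+N^{-1}(B\mathsf A+C\mathsf A^2):\nabla\nabla\Phi .$$

Take $\Phi=\frac12\ln(\Psi^2+1/N)$ and put $y=(1+N\Psi^2)^{-1}$. Then $\mathcal A\Phi$ is bounded uniformly in $N$. It tends to zero when $q_N$ approaches a von Mises steady state, where $J\mathsf A\mathbf p=B\mathbf p\ne0$. When $q_N$ approaches the uniform state, $\mathsf A\to\mathbb 1/2$ and

$$\mathcal A\Phi=(J/2-B)(1-y)+(B+C/2)\,y^2+o(1).$$

The right side has a positive minimum over $y\in[0,1]$. But $\langle\mathcal A\Phi\rangle=0$ by stationarity. By Fatou's lemma, the uniform state has probability zero. This proves (4).

***Elastic disks.*** For $\eta=0$, $\pi$ is the Gibbs law at temperature $T$, and Gaussian integration by parts gives $m=s$. The adjoint $\mathcal L_0^*$ is $\mathcal L_0$ with velocities reversed. Let $U_1=\sum_{j\ne1}u(|\mathbf r^1-\mathbf r^j|)$ and $F=-\partial U_1/\partial x^1$.

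The upper bound on $s$ adapts the comparison with overdamped motion of [19]. Put $\mathbf X=\beta\nabla_v\chi$, and let $\mathbf e\in\mathbb R^{2N}$ be the unit vector along $x$ for disk 1. We have $\|\mathbf X\|^2=\langle\mathbf e\cdot\mathbf X\rangle_0=s$, so

$$\|\mathbf e-\mathbf X\|^2=1-s. \tag{S3}$$

For any smooth function $h$ of the positions,

$$0=\langle h\,v^1_x\rangle_0=-\langle\chi\,\mathcal L_0^*h\rangle_0=D_0\langle\mathbf X\cdot\nabla_rh\rangle_0 .$$

Therefore $|\langle\mathbf e\cdot\nabla_rh\rangle_0|\le\sqrt{1-s}\,\|\nabla_rh\|$. Choosing $h=F$ and integrating by parts gives

$$1-s\ge\frac{\langle F^2\rangle_0^2}{T^2\|\nabla_rF\|^2}. \tag{S4}$$

For the lower bound take $h=v^1_xe^{U_1/T}$. Then

$$\mathcal L_0^*h=-\beta h-e^{U_1/T}\Big[F+\frac{v_x^1}{T}\sum_j\mathbf v^j\cdot\nabla_{\mathbf r^j}U_1\Big]$$

has zero velocity average at fixed positions. The Gaussian Poincaré inequality gives

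$$T\le\langle v^1_xh\rangle_0=-\langle\chi\,\mathcal L_0^*h\rangle_0\le\beta^{-1}\sqrt{Ts}\,\|\mathcal L_0^*h\|. \tag{S5}$$

We now bound the static averages uniformly in $N$. Let $Z_k$ be the configurational integral of $k\le N$ disks in the box, and put $b=\exp(\rho\int u/T)$. Positivity of $u$ and Jensen's inequality give $L^2/b\le Z_k/Z_{k-1}\le L^2$. The joint density of any $l$ disks is thus at most $(b/L^2)^l$.

Let $\mathcal N$ count the other disks within $2d$ of disk 1. Its $l$th factorial moment is at most $b(4\pi d^2\rho b)^l$, so each exponential moment is bounded uniformly in $N$. Since $U_1$ and its derivatives are $O(\mathcal N)$, the norms in (S4) and (S5) are uniformly bounded.

Finally, let $\mathbf F$ be the force on disk 1. Exchangeability gives

$$2\langle F^2\rangle_0=\langle|\mathbf F|^2\rangle_0\ge(N-1)\big\langle|\mathbf F|^2\,\mathbf 1_{|\mathbf r^N-\mathbf r^1|<d}\,/\mathcal N\big\rangle_0 .$$

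Integrate over $\mathbf r^N$ first, and let $\mathcal N'$ be the count without disk $N$. That disk touches at most $\mathcal N'+1$ others. Moreover, $\int_{r<d}|\mathbf F'-\nabla u|^2\ge\int|\nabla u|^2$ for any constant vector $\mathbf F'$. Hence

$$2\langle F^2\rangle_0\ge\frac{N-1}{L^2}\,\Big\langle\frac{e^{-(\mathcal N'+1)\max u/T}}{\mathcal N'+1}\Big\rangle_{N-1}\int|\nabla u|^2\,d^2r .$$

The mean of $\mathcal N'$ is bounded, so Jensen's inequality bounds the right side away from zero. Thus $\delta\le s\le1-\delta$, which completes Theorem 1.

***Proof of Theorem 3.*** On the time scale $1/\zeta$ the angles are uniformly Lipschitz. The occupation measures of positions and velocities are tight by (i), and the frozen stationary law is unique by (ii). The averaging principle [20] then shows that every limit path solves $\dot\phi^i=\bar g^i(\phi)$, where $\bar g^i$ is the mean torque at frozen polarities. The jump of $g$ is harmless because the frozen law has a density.

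To compute $\bar g^i$, pass to the frame $\mathbf w^j=\mathbf v^j-v_0\mathbf n^i$. There the system is the passive fluid under constant forces $\mathbf f^j=\mu(\mathbf n^j-\mathbf n^i)$. From here on, $\langle\cdot\rangle_0$ and $\|\cdot\|$ refer to its Gibbs law $\pi$.

By Girsanov's formula, the transition kernel depends smoothly on the forces in the weighted norm of (ii). Its eigenvalue 1 is simple and isolated, so the stationary law is smooth in the forces as well [21]. In total variation it equals

$$\Big(1+T^{-1}\sum_j\mathbf f^j\cdot\tilde{\boldsymbol\chi}^j\Big)\pi+O(f^2),$$

where $\tilde{\boldsymbol\chi}^j(\mathbf r,\mathbf w)=-\boldsymbol\chi^j(\mathbf r,-\mathbf w)$ solves $\mathcal L_0^*\tilde{\boldsymbol\chi}^j=-\mathbf w^j$.

The torque is bounded, and odd in $w^i_\perp$. Using exchangeability and $\sum_j\tilde{\boldsymbol\chi}^j=\sum_j\mathbf w^j/\beta$, we obtain

$$\bar g^i=\frac{N\kappa^i}{N-1}(\bar\phi-\phi^i)+O(W),\qquad \kappa^i=\frac{\langle v_0g^i\,Y\rangle_0}{T},\qquad Y=w^i_\perp-\beta\tilde\chi^i_\perp .$$

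Write $v_0g^i=w^i_\perp+R$. The first term contributes $1-s$ to $\kappa^i$.

For the remainder, drop the index $i$ and note that $v_0|\sin\alpha|\le|\mathbf w|$. If $v_\parallel>0$, then $R=(v_0-|\mathbf v|)\sin\alpha$, with $\big|v_0-|\mathbf v|\big|\le|\mathbf w|$. If $v_\parallel<0$, then $R=-(v_0+|\mathbf v|)\sin\alpha$, with $v_0+|\mathbf v|\le\sqrt2|\mathbf w|$. In both cases $|R|\le\sqrt2|\mathbf w|^2/v_0$. Since $\langle|\mathbf w|^4\rangle_0=8T^2$, we get $\|R\|\le4T/v_0$.

The remainder has zero velocity average. The Poincaré inequality and (S3) therefore give $|\langle RY\rangle_0|\le\|R\|\sqrt{T(1-s)}$, so $\kappa^i\ge\kappa_0$. For small $W$,

$$\dot W\le-\frac{2N\kappa_0}{N-1}W+O(W^{3/2})\le-2\kappa_0W,$$

which proves the theorem.

***Hydrodynamic equation.*** The remaining calculations are formal expansions. Apply the Fokker-Planck operator to the local-equilibrium law $P\propto\pi\exp\sum_ih(\mathbf r^i,\phi^i)$. The result is exactly $T^{-1}P\sum_i\mathbf v^i\cdot\mathbf f^i$, with

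$$\mathbf f=\mu\mathbf n+T(\zeta\mathbf n-\nabla h-\zeta\mathbf n_\perp\partial_\phi h).$$

This is the source that weak forces $\mathbf f^i=O(\zeta)$ would produce in the passive fluid. In local equilibrium, $\nabla h=c\nabla\ln\rho+\nabla\ln q$ and $\partial_\phi h=\partial_\phi\ln q$. At first order, the response is the local form of (3):

$$\beta\bar{\mathbf v}=s\,\mathbf f+(1-s)\int q\,\mathbf f\,d\phi .$$

Inserting it in the exact continuity equation for $\rho q$ gives (9).

***Ordered phase.*** For large Pe, move at speed Pe along $x$ and put $\phi=\theta/\sqrt{\rm Pe}$. Measure lengths in units of ${\rm Pe}^{-1/2}$ and times in units of ${\rm Pe}^{-1}$. The angular velocity in (9) becomes $\bar v_y-\theta$. The homogeneous state is Gaussian in $\theta$ with variance $\Sigma$, and has $\bar{\mathbf v}=\theta\hat{\mathbf y}$.

Perturb $\rho q$ by a factor $1+\sigma+h$, where $h$ has zero Gaussian mean. Put $\Theta=\langle\theta h\rangle$ and $e=\langle\theta^2h\rangle$. Then

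$$\begin{aligned}
\delta\bar v_x&=-c\,\partial_x\sigma-s\,\partial_xh,\\
\delta\bar v_y&=(\rho s'/s)\,\sigma\theta+(1-s)\Theta-c\,\partial_y\sigma-s(\partial_y+\partial_\theta)h .
\end{aligned}$$

The zeroth moment of (9) is the first line of (10). The next two are

$$\begin{aligned}
\partial_t\Theta&=-\partial_y[(c+\Sigma)\sigma+e+Q]+s\,\partial_x^2\Theta,\\
\partial_te&=-2\Sigma\,\partial_y\Theta+2Q+O(\nabla^2),
\end{aligned}$$

where

$$Q=\langle\theta\,\delta\bar v_y\rangle=-(s/\Sigma)(e+\Lambda\Sigma\sigma)-s\,\partial_y\Theta .$$

The third cumulant is damped and of order $\nabla$, so it enters only the $O(\nabla^2)$ term.

At zeroth order in gradients, $e=-\Lambda\Sigma\sigma$. At first order, $Q=\Sigma(1+\Lambda/2)\partial_y\Theta$ and $e+Q=-\Lambda\Sigma\sigma-\Sigma\,\partial_y\Theta-\Sigma Q$. This gives the second line of (10).

***Bands.*** With $\mathbf V={\rm Pe}\,\mathbf p-c\nabla\ln\rho$, the first two moments of (9) are $\partial_t\rho+\nabla\cdot(\rho\mathbf V)=0$ and

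$$\partial_t(\rho\mathbf p)+\nabla\cdot\big\{\rho\mathbf V\mathbf p+\rho s[{\rm Pe}(\mathbb 1-\mathsf A-\mathbf p\mathbf p)+\mathsf A-\nabla\mathbf p]\big\}=\rho\big[\mathsf A(sK\mathbf p-c\nabla\ln\rho)-s\nabla\cdot\mathsf A-s\mathbf p\big].$$

Near threshold, the higher angular harmonics decay at rates of about $4s$ or more. Eliminating them gives $\mathsf A\mathbf p=\frac12\mathbf p-\frac14|\mathbf p|^2\mathbf p$ at leading order, so that $\Psi^2\simeq K-2$. Perturbations proportional to $e^{\lambda t+i\mathbf k\cdot\mathbf r}$ obey

$$\begin{aligned}
(\lambda+ck^2+i\,{\rm Pe}\,\mathbf k\cdot\mathbf p)\,\sigma&=-i\,{\rm Pe}\,\mathbf k\cdot\delta\mathbf p,\\
\lambda\,\delta\mathbf p+s\,\mathbf p\,(\mathbf p\cdot\delta\mathbf p)&=\big[s\Lambda\mathbf p-\tfrac i2\big(c+({\rm Pe}+1)(\rho s)'\big)\mathbf k\big]\sigma .
\end{aligned}$$

The terms omitted from the second line are $O(\Psi^4+|\lambda|\Psi^2+k\Psi+k^2)\,|\delta\mathbf p|$ and $O\big((\Psi+k)^2(\Psi+ck)\big)|\sigma|$.

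First fix $c$ and let $\Psi\to0$, with $\mathbf k\parallel\mathbf p$, $k\sim\Psi^3$ and $\lambda\sim\Psi^2$. Up to relative corrections $O(\Psi^2)$,

$$2\lambda=-s\Psi^2\pm\sqrt{s^2\Psi^4-4i\,{\rm Pe}\,s\Lambda k\Psi}.$$

If $\Lambda\ne0$, the real part of the square root exceeds $s\Psi^2$, so one mode grows.

Now let $c\to\infty$ at fixed $s$ and $\Lambda$, with $\Psi\sim c^{-1/2}$ and $k\sim1/c$. The fast modes are longitudinal sound waves of frequency $\omega=k\sqrt{{\rm Pe}\,c/2}\sim c^{-1/2}$. Up to errors $O(c^{-3/2})$ in $\lambda$, they satisfy

$$(\lambda+ck^2)(\lambda+sp_k^2)=-\omega^2-i\,{\rm Pe}\,s\Lambda\,\mathbf k\cdot\mathbf p .$$

Expanding about $\lambda=\pm i\omega$ gives (11).
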